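\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\newtheorem{example}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ZZ}{\mathbb{Z}}
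\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hphi}{\widehat{\varphi}}

\title[Secondary terms for semi-integral points]{Secondary terms for semi-integral points of bounded height on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second term in the asymptotic formula for geometric Campana points of bounded height on toric varieties over number fields, provided that the weights exceed an explicit bound. This gives the best error term in the theorem of Shute and Streeter that is valid for all integral models. The Lindel\"of hypothesis allows all weights at least $2$, and we show that this extension would in turn imply cases of that hypothesis. For arbitrary weights and smoothly metrised big line bundles, we describe the poles of the height zeta function in an explicit half-plane.
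\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two counting problems meet in this paper. The first is Manin's conjecture in its version for semi-integral points, that is, rational points whose intersection multiplicities with a boundary divisor are constrained. For \emph{Campana points} every non-zero multiplicity must be at least a given weight, and for \emph{Darmon points} it must be a multiple of the weight. The second is the classical problem of counting powerful numbers. Here more than the leading term is known: by Bateman and Grosswald \cite{BG}, the number of squareful integers up to $B$ is
\[
\frac{\zeta(3/2)}{\zeta(3)}B^{1/2}+\frac{\zeta(2/3)}{\zeta(2)}B^{1/3}+o(B^{1/6}).
\]
Squareful numbers give the simplest Campana points, so one may ask what the second term becomes on a general orbifold. We answer this question for toric orbifolds.

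The order of growth of the number of Campana points was predicted by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA}, and the prediction for the constant was revised by Chow, Loughran, Takloo-Bighash and Tanimoto \cite{CLTBT}. For the log-anticanonical height on a toric variety, the asymptotic formula is due to Pieropan and Schindler \cite{PS} in the split case over $\QQ$, and to Shute and Streeter \cite[Thm.~1.1]{SS} for every torus over every number field. The latter theorem has no error term. Moerman extended the conjecture to $\mathcal{M}$-points \cite{MOE1} and proved it for big and nef classes on split toric varieties over $\QQ$, with an unspecified power saving \cite[Thm.~1.1]{MOE2}.

We mention some related work on lower order terms. For rational points on toric varieties, power savings go back to de la Bret\`eche \cite{BRE} and to Chambert-Loir and Tschinkel \cite{CLT}. De la Bret\`eche and Swinnerton-Dyer \cite{BSD} studied the finer structure of the count on one toric cubic surface. Alberts \cite{ALB} obtained candidates for secondary terms in the count of abelian extensions, and explains why it is hard to show that they do not vanish: their coefficients are sums of products of $L$-values in the critical strip. We face the same difficulty.

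\subsection{Results}

Let $X=X_\Sigma$ be a smooth projective equivariant compactification of a torus $T$ of positive dimension over a number field $K$, and put $\rho=\rank\Pic(X)$. Let $D_1,\dots,D_r$ be the irreducible components of $X\setminus T$, and let $K_i$ be the field of definition of a geometric component of $D_i$. For $\kk\in\ZZ_{\geq1}^r$ put
\[
D_{\kk}=\sum_{i=1}^r\Bigl(1-\frac1{k_i}\Bigr)D_i,\qquad L_{\kk}=-(K_X+D_{\kk})=\sum_{i=1}^r\frac{D_i}{k_i}\in\Pic(X)_\QQ .
\]
Fix weights $\m\in\ZZ_{\geq 1}^r$, a finite set of places $S$ containing the infinite ones, and a flat proper $\cO_S$-model $\cX$ of $X$. Let $N^{\mathrm C}(B)$ and $N^{\mathrm D}(B)$ count the geometric Campana and Darmon points of $(X,D_\m)$ (Definition~\ref{def:points}) which lie in $T(K)$ and have Batyrev--Tschinkel height at most $B$ with respect to $L_\m$. These are the functions for which \cite[Thm.~1.1]{SS} gives the asymptotic $cB(\log B)^{\rho-1}$. If the $D_i$ are smooth, then everything below also holds for ordinary Campana and Darmon points (Note~\ref{note:ordinary}).

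Our exponents are read off from the cone $C\subset\Pic(X)_\RR^\vee$ dual to the effective cone. Let $\cR$ consist of one generator of each extremal ray of $C$, and set
\[
\varpi_i=\min_{\substack{\gamma\in\cR\\ D_i\cdot\gamma>0}}\frac{D_i\cdot\gamma}{m_i\,L_\m\cdot\gamma},\qquad \vartheta=1-\min_{1\leq i\leq r}\frac{\varpi_i}{m_i+1}.
\]
Put $\cK_i=\{m_i,\dots,2m_i-1\}$ for Campana points and $\cK_i=\{m_i\}$ for Darmon points, and let $\cK=\prod_i\cK_i$. For a big class $L$ and $\theta\in\RR$, define
\[
b(L,\theta)=\max\{\dim F: F\text{ is a face of $C$ on which $\theta L-L_\kk$ vanishes for some }\kk\in\cK\}.
\]
This is zero for all but finitely many $\theta$, and it is the usual $b$-invariant when $\theta$ is the Fujita invariant of $L$. Finally, call $J\subset\{1,\dots,r\}$ \emph{independent} if the $D_i$ with $i\in J$ are linearly independent in $\Pic(X)_\RR$, and put
\[
\Delta=\max_{J\text{ independent}}\ \sum_{i\in J}[K_i:\QQ].
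\]
If $T$ is split, then $\Delta=\rho[K:\QQ]$.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m_i\geq2\Delta$ for all $i$.
\item $K=\QQ$, the torus $T$ is split, and $m_i\geq8$ for all $i$.
\item $m_i\geq2$ for all $i$, and the Hecke $L$-functions of the fields $K_i$ satisfy the Lindel\"of hypothesis.
\end{enumerate}
Then $b:=b(L_\m,\vartheta)\geq1$, and there are $\eta>0$ and polynomials $P,Q$ with $\deg P\leq\rho-1$ and $\deg Q\leq b-1$ such that
\[
N^{\mathrm C}(B)=BP(\log B)+B^{\vartheta}Q(\log B)+O(B^{\vartheta-\eta}).
\]
If $T(K)$ contains a geometric Campana point, then $\deg P=\rho-1$.
\end{theorem}

Case (b) uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{OAI}. Nothing else depends on it. Our second result shows that both $\vartheta$ and $b$ are correct, for every fan and every number field.

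\begin{theorem}\label{thm:sharp}
In the situation of Theorem~\ref{thm:main}, suppose that $T(K)$ contains a geometric Campana point and that, for each $i$, the function $\zeta_{K_i}$ has no zero in the interval $[\frac{m_i}{m_i+1},1)$. Then either of the following changes, suitably chosen, makes $Q$ non-zero of degree $b-1$:
\begin{enumerate}
\item blowing up $\cX$ along smooth centres in finitely many fibres of good reduction;
\item changing the height by an arbitrarily small amount at finitely many finite places.
\end{enumerate}
In particular, the estimate $N^{\mathrm C}(B)=BP(\log B)+O(B^\vartheta(\log B)^{b-1})$ holds for every model, and for some model $O$ cannot be replaced by $o$.
\end{theorem}

The condition on $\zeta_{K_i}$ is automatic if $K_i=\QQ$ or if $m_i$ is large in terms of $K_i$. Thus both theorems are unconditional for all large weights. (By \cite[Thm.~17.1]{LIU}, the condition even holds once $m_i$ exceeds an absolute constant.) In some cases no change of model or height is needed.

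\begin{corollary}\label{cor:examples}
Let all weights equal $m\geq2$.
\begin{enumerate}
\item For $\PP^d_\ZZ$ with its coordinate hyperplanes there are constants $c,c',\eta>0$ such that
\[
N^{\mathrm C}(B)=cB-c'B^{\vartheta}+O(B^{\vartheta-\eta}),\qquad \vartheta=1-\frac1{(d+1)(m+1)}.
\]
\item Let $T$ be anisotropic, so that $\vartheta=\frac m{m+1}$ and $b=\rho$. There is an integer $n_\cX\geq1$, independent of $m$, with the following property. If $m\geq2\Delta$, $\gcd(m+1,n_\cX)=1$ and $T(K)$ contains a geometric Campana point, then the coefficient of degree $\rho-1$ in $Q$ is a positive multiple of $\prod_i\zeta_{K_i}(\frac m{m+1})$.
\end{enumerate}
\end{corollary}

In the remaining cases of \cite[Thm.~1.1]{SS}, the method still gives an explicit saving.

\begin{corollary}\label{cor:all}
For arbitrary weights there are polynomials $P^{\mathrm C},P^{\mathrm D}$ of degree at most $\rho-1$ such that
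\begin{align*}
N^{\mathrm C}(B)&=BP^{\mathrm C}(\log B)+O\bigl(B^{1-\frac23\min_i\varpi_i/(m_i+\Delta)}\bigr),\\
N^{\mathrm D}(B)&=BP^{\mathrm D}(\log B)+O\bigl(B^{1-\min_i\varpi_i/(\Delta+2)}\bigr).
\end{align*}
\end{corollary}

When the archimedean metrics are smooth, we can describe the height zeta function for all weights and all big classes.

\begin{theorem}\label{thm:zeta}
Let $L$ be big, let $H$ be a height for $L$ which is smooth at infinity \textup{(Definition~\ref{def:height})}, and let $Z(s)=\sum_tH(t)^{-s}$, summed over the geometric Campana points or over the geometric Darmon points in $T(K)$. Put
\[
a_0=\max_{\substack{\gamma\in\cR,\ 1\leq i\leq r\\ D_i\cdot\gamma>0}}\frac{(L_\m-\frac1{2m_i}D_i)\cdot\gamma}{L\cdot\gamma}.
\]
\begin{enumerate}
\item The function $Z$ extends meromorphically to $\Re s>a_0$, with polynomial growth in vertical strips. Its poles there are real, and the order of the pole at $\theta$ is at most $b(L,\theta)$.
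\item Suppose that the sum is non-empty and that no $\zeta_{K_i}$ vanishes on $(\frac12,1)$. After an arbitrarily small change of $H$ at finitely many finite places, the order equals $b(L,\theta)$ for every $\theta>a_0$.
\end{enumerate}
\end{theorem}

If $L=L_\m$ and all $m_i\geq2$, then $a_0=1-\frac12\min_i\varpi_i<\vartheta$. By Mellin inversion, counts with a smooth metric and a smooth cut-off therefore have an unconditional expansion beyond $B^\vartheta$ for all such weights.

One would like to have Theorem~\ref{thm:main} unconditionally for all $m_i\geq2$, and with $Q\neq0$ for every height. We do not prove the first statement, which contains cases of the Lindel\"of hypothesis. The second is false.

\begin{theorem}\label{thm:limits}
\begin{enumerate}[leftmargin=*]
\item Fix $m\geq2$ and let all weights equal $m$. The estimate $N^{\mathrm C}(B)=BP^{\mathrm C}(\log B)+O(B^{\vartheta+\eps})$ holds for all $\eps>0$ and all split $X$ over $\QQ$, with their toric $\ZZ$-models, if and only if $\zeta(\frac m{m+1}+\ii\tau)\ll(1+|\tau|)^\eps$ for all $\eps>0$.
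\item For $\PP^1_\ZZ$ with $\m=(3,2)$, one can change the height at finitely many finite places so that the formula of Theorem~\ref{thm:main} holds with $Q=0$.
\end{enumerate}
\end{theorem}

Like \cite{SS}, we start from the Poisson formula of Batyrev and Tschinkel \cite{BT1,BT2}. Instead of their iterated residues, we use a smoothed density of the vector of all heights, which we expand and then integrate over simplicial subcones of $C$. Considering all heights at once is an idea of Peyre \cite{PEY}. It is used to obtain leading terms by Bongiorno \cite{BON}, who also cuts $C$ into simplicial cones, and by Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT}. To prove non-vanishing, we isolate a single face of $C$ by imposing conditions at a few primes. Conditions at further large primes then recover the Fourier transform of a non-zero measure on the automorphic characters.

\subsection*{Plan}
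Sections~\ref{sec:semi} and~\ref{sec:toric} collect what we need about semi-integral points and toric varieties. Section~\ref{sec:harm} estimates the Fourier transforms of heights. Section~\ref{sec:cone} continues the height zeta function. Section~\ref{sec:proofs} treats non-vanishing and deduces the results above.

\subsection*{Conventions}
\subsubsection*{Number theory}
Absolute values are normalised so that the product formula holds. A finite place $v$ has valuation ring $\cO_v$, uniformiser $\pi_v$ and residue field of size $q_v$. We write $T(\cO_v)$ for the maximal compact subgroup of $T(K_v)$, and $T_\infty=T(K\otimes_\QQ\RR)$. The group $\RR_{>0}$ is embedded in the ideles of a number field diagonally at the infinite places.
\subsubsection*{Analysis}
We write $\ii=\sqrt{-1}$. Implied constants may depend on the arithmetic data and on $\eps>0$, but never on a character or on an imaginary part. A positive function $\Omega$ on a Euclidean space is \emph{tame} if $\Omega(\xi')\ll\Omega(\xi)$ whenever $|\xi-\xi'|\leq1$. The integral of a tame function over a linear subspace is then at most a constant times its integral over the whole space. The \emph{orthant} is the set of vectors with non-negative coordinates.

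\section{Semi-integral points}\label{sec:semi}

Let $v\notin S$. A point $t\in X(K_v)$ extends to an $\cO_v$-point of $\cX$. Pulling back the ideal of a closed subscheme $\cZ$ along this point gives an ideal of $\cO_v$, whose valuation is the \emph{intersection multiplicity} $n_v(\cZ,t)$. Put $\fM_i=\ZZ_{\geq m_i}$ in the Campana case and $\fM_i=m_i\ZZ_{\geq1}$ in the Darmon case. In both cases $\cK_i=\fM_i\cap[1,2m_i)$, and $\fM_i$ is the additive semigroup generated by $\cK_i$.

\begin{mydef}[{\cite[\S2]{SS}}]\label{def:points}
A point $t\in T(K_v)$ is a \emph{local geometric Campana point} (respectively, \emph{Darmon point}) if
\[
n_w(\cZ,t)\in\{0\}\cup\fM_i
\]
for every $i$, every geometric component $Z$ of $D_i$ and every place $w\mid v$ of the field of definition of $Z$. Here $\cZ$ is the closure of $Z$ in the base change of $\cX$ to the $S$-integers of that field. A point of $T(K)$ is a \emph{geometric Campana point} (respectively, \emph{Darmon point}) if it is one locally at every $v\notin S$.
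\end{mydef}

From now on \emph{semi-integral} refers to either of these notions. We write $\delta_{\m,v}$ for the indicator function of the local semi-integral points, with $\delta_{\m,v}=1$ for $v\in S$, and $\delta_\m=\prod_v\delta_{\m,v}$.

\begin{lemma}\label{lem:inv}
For finite $v$, the function $\delta_{\m,v}$ is invariant under a compact open subgroup of $T(K_v)$ which does not depend on $\m$.
\end{lemma}

\begin{proof}
Near a point of $X(K_v)$, local generators of the ideal of $\cZ$ can be written as $fg_1,\dots,fg_n$, where $f$ is a local equation of $Z$ and the $g_j$ have no common zero on the generic fibre. Hence $n_w(\cZ,\cdot)=w(f)+\min_jw(g_j)$, and the minimum is locally constant. Since $Z$ is stable under $T$, the function $(t',t)\mapsto n_w(\cZ,t't)-n_w(\cZ,t)$ extends to a locally constant function on $T(K_v)\times X(K_v)$. It vanishes on the compact set $\{1\}\times X(K_v)$, and so it vanishes whenever $t'$ is close to $1$.
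\end{proof}

\begin{note}\label{note:ordinary}
Ordinary Campana and Darmon points are defined using the multiplicities along the closures of the $D_i$ themselves. Lemma~\ref{lem:inv} holds for them with the same proof. If the $D_i$ are smooth, then the ordinary and geometric conditions agree at almost all places \cite[\S2.1]{SS}, so our arguments apply unchanged.
\end{note}

\begin{mydef}
A \emph{test function} is a product $\delta=\prod_v\delta_v$ on $T(\A_K)$ obtained from $\delta_\m$ by replacing the factors at finitely many finite places with bounded functions, each invariant under a compact open subgroup.
\end{mydef}

\section{Toric varieties}\label{sec:toric}

\subsection{Fans}
Let $E$ be the splitting field of $T$, and put $G=\Gal(E/K)$ and $N=X_*(\overline T)$. Let $M$ be the group of characters of $T$ defined over $K$. We identify each ray of $\Sigma$ with its primitive generator $e\in N$. The rays correspond to the geometric components $D_e$ of the boundary, and their $G$-orbits $\Sigma_1(1),\dots,\Sigma_r(1)$ correspond to the $D_i$.

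For $\alpha\in M$ put $\alpha_i=\langle\alpha,e\rangle$, where $e\in\Sigma_i(1)$. This gives an exact sequence
\[
0\to M_\RR\to\RR^r\to\Pic(X)_\RR\to0,
\]
and the effective cone is the image of the orthant \cite[\S1]{BT2}. We may therefore identify
\[
\Pic(X)_\RR^\vee=W:=M_\RR^\perp\subset\RR^r,\qquad C=W\cap\RR_{\geq0}^r,\qquad D_i\cdot y=y_i .
\]
The class of a complete intersection of ample divisors gives a point $y^0\in C$ with all coordinates positive. The \emph{support} of a point or a face of $C$ is the set of coordinates which do not vanish identically on it. A face with support $I$ equals $\{y\in C:\supp y\subset I\}$.

\begin{example}\label{ex:theta}
Consider Campana points with all weights equal to $m\geq2$. If $T$ is split, then $C$ is the cone of non-negative linear relations among the rays. For $\PP^d$ we get $\varpi_i=\frac1{d+1}$ and $b=1$. For $(\PP^1)^d$ we get $\varpi_i=\frac12$ and $b=d$. For the split del Pezzo surface of degree $6$, the set $\cR$ consists of three relations of length two and two relations of length three. The last two do not span a face, so $\varpi_i=\frac13$ and $b=1$. If $T$ is anisotropic, then $C$ is the orthant, $\varpi_i=1$ and $b=r=\rho$.
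\end{example}

\subsection{Degree maps}\label{sec:deg}
For each place $v$, extend $|\cdot|_v$ to $E$ and let $G_v\subset G$ be the decomposition group. Define $\deg_v:T(K_v)\to N_\RR^{G_v}$ by $\langle\alpha,\deg_vt\rangle=-\log|\alpha(t)|_v$ for all geometric characters $\alpha$. Its kernel is the maximal compact subgroup, and it is surjective if $v$ is infinite. Write $\deg_vt=\sum_ec_ee$, where the $c_e\geq0$ are supported on the rays of one cone, and put
\[
h_v^\can(t)=\Bigl(\sum_{e\in\Sigma_i(1)}c_e\Bigr)_{1\leq i\leq r}\in\RR_{\geq0}^r .
\]
Then $\alpha\cdot h_v^\can(t)=-\log|\alpha(t)|_v$ for $\alpha\in M$. The Batyrev--Tschinkel height attached to $\sum_i\ell_iD_i$ is $\prod_v\exp(\ell\cdot h_v^\can)$.

The map $\ZZ[\Sigma_i(1)]\to N$ defines a homomorphism $\iota_i:R_{K_i/K}\mathbb G_m\to T$. The product of the $\iota_i$ is surjective, and $\alpha\circ\iota_i=N_{K_i/K}^{\alpha_i}$ for $\alpha\in M$.

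Choose a finite set $S_0\supset S$ outside which $E/K$ is unramified and $\cX$ becomes the toric scheme of $\Sigma$ over the integers of $E$. For $v\notin S_0$ we use the following facts; see \cite[\S3.1]{BT1}, \cite[\S2.2]{BOU} and \cite[\S4.1]{SS}. The places $w\mid v$ of $K_i$ correspond to the $G_v$-orbits $O_w\subset\Sigma_i(1)$, and $f_w=\#O_w$ is the residue degree. We regard places belonging to different indices $i$ as distinct. Each coset of $T(\cO_v)$ in $T(K_v)$ has a unique representative
\begin{equation}\label{eq:cosets}
t=\prod_{i,w}\iota_i(\pi_w)^{n_w},\qquad n_w\geq0,\quad\bigcup_{n_w>0}O_w\text{ is the set of rays of a cone of }\Sigma .
\end{equation}
For this point, $h^\can_{v}(t)_i=\sum_wn_w\log q_w$, summed over the places $w\mid v$ of $K_i$. Its intersection multiplicity along $D_e$ is $n_w$ for $e\in O_w$. In particular, $t$ is semi-integral if and only if $n_w\in\{0\}\cup\fM_i$ for all $i$ and $w$.

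\subsection{Changing the model}
Let $v\notin S_0$, and let $w\mid v$ be a place of $K_i$ with $f_w=1$, say $O_w=\{e\}$. Then $D_e$ is defined over $K_v$, and its closure $\cD_e$ in $\cX_{\cO_v}$ is smooth. Blow up the special fibre of $\cD_e$, then that of its strict transform, and so on, $n$ times in all. The centres lie over $v$, so this defines an $\cO_S$-model, which is regular if $\cX$ is. Let $\delta_w^{(n)}$ be the indicator function of its local geometric Campana points at $v$.

\begin{lemma}\label{lem:blowup}
Let $m_i\geq2$ and $n\geq1$. At the point \eqref{eq:cosets}, the difference $\delta_w^{(n)}-\delta_w^{(n-1)}$ equals $\mathbf 1_{n_w=n}-\mathbf 1_{n_w=n+m_i-1}$ if all $n_{w'}$ with $w'\neq w$ satisfy the Campana condition, and it is $0$ otherwise.
\end{lemma}

\begin{proof}
If $f$ is a local equation of $\cD_e$, then the first centre has ideal $(\pi_v,f)$. The strict transform lies in the chart with coordinate $f/\pi_v$, which is smooth over $\cO_v$, and is cut out by that coordinate. So each blow-up lowers a positive multiplicity along $D_e$ by one. The other boundary components are transverse to the centre, so their strict and total transforms agree and their multiplicities do not change. Hence $\delta_w^{(n)}$ excludes exactly the values $n+1\leq n_w\leq n+m_i-1$ of $n_w$, and the formula follows.
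\end{proof}

\section{Harmonic analysis}\label{sec:harm}

\subsection{Heights}
Let $L\in\Pic(X)_\QQ$ be big, and write $L=\sum_i\ell_iD_i$ with $\ell\in\QQ_{>0}^r$.

\begin{mydef}\label{def:height}
A \emph{height} for $L$ is a product $H=\prod_vH_v$ of positive functions on the groups $T(K_v)$, subject to two conditions. First, for finite $v$ the function $\log H_v-\ell\cdot h_v^\can$ extends to a locally constant function on $X(K_v)$, which is zero for almost all $v$. Second, $H$ is either
\begin{enumerate}
\item \emph{canonical at infinity}: $\log H_v=\ell\cdot h_v^\can$ for all $v\mid\infty$; or
\item \emph{smooth at infinity}: for all $v\mid\infty$, the function $H_v$ is the inverse of the norm of the section defining $\sum_i\ell_iD_i$, for some $C^\infty$ metric.
\end{enumerate}
We put $A=0$ in the canonical case and $A=[K:\QQ]\dim T$ in the smooth case.
\end{mydef}

Fix $H$, and enlarge $S_0$ so that $\log H_v=\ell\cdot h_v^\can$ for $v\notin S_0$.

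\begin{lemma}\label{lem:h}
There are continuous maps $h_v:T(K_v)\to\RR^r$ with the following properties.
\begin{enumerate}
\item $\ell\cdot h_v=\log H_v$, and $\alpha\cdot h_v=-\log|\alpha|_v$ for $\alpha\in M$.
\item $h_v-h_v^\can$ is bounded. It is zero if $v\notin S_0$, or if $v\mid\infty$ and $H$ is canonical at infinity.
\item For finite $v$, the map $h_v$ is invariant under a compact open subgroup.
\item If $v\mid\infty$ and $H$ is smooth at infinity, then each derivative of $h_v$ of positive order along invariant vector fields is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (iv), start from the vector of logarithmic local heights given by smooth metrics on the bundles $\cO(D_i)$. Otherwise start from $h_v^\can$. As $\ell\notin M_\RR$, there is a unique function with values in $M_\RR+\RR\ell$ whose addition makes (i) true. It extends to a smooth, respectively locally constant, function on the compact space $X(K_v)$. This gives (ii) and (iii). An invariant vector field $\partial$ extends to $X$ and is tangent to $D_i$, so $\partial f/f$ is regular for a local equation $f$ of $D_i$. This gives (iv).
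\end{proof}

Put $h=\sum_vh_v$ on $T(\A_K)$, and $h_\infty=\sum_{v\mid\infty}h_v$. Choose Haar measures on the $T(K_v)$, giving $T(\cO_v)$ volume $1$ for finite $v$. For a test function $\delta$, a character $\chi$ of $T(\A_K)$ and $z\in\CC^r$, set
\[
Z_\delta(s)=\sum_{t\in T(K)}\frac{\delta(t)}{H(t)^s},\qquad \hH_v(z,\chi)=\int_{T(K_v)}\delta_v(t)\chi_v(t)e^{-z\cdot h_v(t)}\,dt .
\]
We write $\hH=\prod_v\hH_v$ and $\hH_\infty=\prod_{v\mid\infty}\hH_v$. By Lemma~\ref{lem:h}(ii), each local integral converges absolutely when all $\Re z_i>0$.

\subsection{Hecke characters}
Let $S_1\supset S_0$ be a finite set outside which $\delta_v=\delta_{\m,v}$. For finite $v$, choose a compact open subgroup $U_v$ preserving $\delta_v$ and $h_v$, with $U_v=T(\cO_v)$ whenever possible. For infinite $v$, let $U_v$ be the maximal compact subgroup in the canonical case and the trivial group in the smooth case. Put
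\[
U=\prod_vU_v,\qquad \cG=T(\A_K)/T(K)U,
\]
and let $\Gamma$ be the character group of $\cG$.

By finiteness of the class number, $\cG$ is a Lie group with finitely many components. Its Lie algebra $\ft$ is that of $T_\infty/\prod_{v\mid\infty}U_v$. Taking differentials therefore gives a proper homomorphism $\Gamma\to\ft^*$, $\chi\mapsto d\chi$, with finite kernel. Preimages of unit balls have bounded measure, so for tame $\Omega$ we have
\begin{equation}\label{eq:proper}
\int_\Gamma\Omega(d\chi)\ll\int_{\ft^*}\Omega(\beta)\,d\beta ,
\end{equation}
the first integral being over $\chi$ with respect to Haar measure.

Let $\fA\subset T_\infty$ be the group generated by the images of $\RR_{>0}$ under the cocharacters of $T$ defined over $K$. The functions $\log|\alpha|$, for $\alpha\in M$ and $|\cdot|$ the idelic norm, identify $\fA$ with $M_\RR^\vee$, and $\cG/\fA$ is compact. Hence $\Gamma=\cU\times M_\RR$. Here $\cU$ is the discrete group of characters trivial on $\fA$, and $\alpha\in M_\RR$ corresponds to $\chi_\alpha=e^{-\ii\alpha\cdot h}$. For $\chi\in\cU$ we have
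\begin{equation}\label{eq:twist}
\hH_v(z,\chi\chi_\alpha)=\hH_v(z+\ii\alpha,\chi),\qquad |d(\chi\chi_\alpha)|\asymp|d\chi|+|\alpha| .
\end{equation}

For $\chi\in\Gamma$, the character $\chi_i=\chi\circ\iota_i$ is a Hecke character of $K_i$ of bounded conductor. If $\chi\in\cU$, then $\chi_i$ is trivial on $\RR_{>0}$, because $\iota_i(\RR_{>0})\subset\fA$. In that case $L(\chi_i^k,s)$ is entire unless $\chi_i^k=1$, when it equals $\zeta_{K_i}(s)$. If all $\chi_i$ have finite order, then $d\chi=0$, so $\chi$ lies in a fixed finite subgroup of $\cU$.

Put $L^\flat(\psi,s)=L(\psi,s)$ for $\psi\neq1$, and $L^\flat(1,s)=\frac{s-1}{s+1}L(1,s)$.

\begin{mydef}
For $\sigma>\frac12$, let $\lambda_i(\sigma)$ be the infimum of those $\lambda\geq0$ for which there is $\sigma'<\sigma$ with
\[
L^\flat(\chi_i^k,s)\ll(1+|\Im s|+|d\chi|)^\lambda\qquad(\Re s\geq\sigma',\ \chi\in\cU,\ k\in\cK_i).
\]
\end{mydef}

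By definition $\lambda_i$ is non-increasing and left continuous. The convexity bound \cite{RAD}, \cite[\S5.2]{IK} gives
\begin{equation}\label{eq:convex}
\lambda_i(\sigma)\leq\tfrac12[K_i:\QQ]\max(1-\sigma,0).
\end{equation}
The Lindel\"of hypothesis, understood as usual in terms of the analytic conductor, gives $\lambda_i=0$.

\begin{note}\label{note:qrh}
If $K=\QQ$ and $T$ is split, then $\cU$ is finite and the $\chi_i$ are Dirichlet characters. By \cite{OAI}, no Dirichlet $L$-function vanishes in $\Re s>\frac78$. Littlewood's argument \cite[Thm.~14.2]{TIT}, with $\frac78$ in place of $\frac12$, then gives $\lambda_i(\sigma)=0$ for $\sigma>\frac78$.
\end{note}

\subsection{Regularisation}
In \cite[\S6.1]{SS}, one $L$-function is extracted for each $D_i$. We extract one for each element of $\cK_i$. Let $\cT=\{z\in\CC^r:\Re z_i>\frac1{2m_i}\text{ for all }i\}$. A superscript $S_1$ means that the Euler factors above $S_1$ are omitted.

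\begin{proposition}\label{prop:reg}
The integral defining $\hH(z,\chi)$ converges absolutely if $\Re z_i>1/m_i$ for all $i$. For $\chi\in\Gamma$ we have
\[
\hH(z,\chi)=\Phi(z,\chi)\prod_{v\in S_1}\hH_v(z,\chi)\prod_{i=1}^r\prod_{k\in\cK_i}L^{S_1}(\chi_i^k,kz_i).
\]
Here $\Phi$ is an Euler product whose Dirichlet series converges absolutely on $\cT$, uniformly in $\chi$. For real $z\in\cT$ we have $\Phi(z,1)>0$.
\end{proposition}

\begin{proof}
Let $v\notin S_1$, and put $u_w=\chi_i(\pi_w)q_w^{-z_i}$ for a place $w\mid v$ of $K_i$. By \eqref{eq:cosets},
\begin{equation}\label{eq:local}
\hH_v(z,\chi)=\sum_{\sigma\in\Sigma^{G_v}}\ \prod_{\substack{i,w\\O_w\subset\sigma}}\ \sum_{n\in\fM_i}u_w^n .
\end{equation}
Give $u_w$ the degree $f_w/m_i$. Every non-constant monomial in \eqref{eq:local} has degree at least $1$. Those of degree less than $2$ are the $u_w^k$ with $f_w=1$ and $k\in\cK_i$, each with coefficient $1$. Thus $\Phi_v=\hH_v\prod_{i,w}\prod_{k\in\cK_i}(1-u_w^k)$ is $1$ plus a series with bounded coefficients whose terms have degree at least $2$. If all $\Re m_iz_i\geq\frac12+\eps$, then the absolute values of these terms sum to $O(q_v^{-1-2\eps})$. Take $\Phi=\prod_{v\notin S_1}\Phi_v$. Each factor is positive if $z$ is real and $\chi=1$.
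\end{proof}

For $\chi\in\cU$, it follows that $\hH(z,\chi)$ is meromorphic on $\cT$, with at most simple poles along the hyperplanes $z_i=1/k$ for $k\in\cK_i$. Such a pole can occur only if $\chi_i^k=1$.

\subsection{Archimedean places}
In the canonical case, the next lemma is a variant of an estimate in \cite[\S4]{CLT}.

\begin{lemma}\label{lem:arch}
Let $\mu\geq0$, with $\mu<1$ in the canonical case. There is a tame function $\omega$ on $\RR^r\times\ft^*$ such that, for $\chi\in\Gamma$, $\xi\in\RR^r$ and $\Re z$ in a compact subset of $\RR_{>0}^r$,
\[
|\hH_\infty(z,\chi)|(1+|\Im z|+|d\chi|)^\mu\ll\omega(\Im z,d\chi),\qquad \int_{\ft^*}\omega(\xi,\beta)\,d\beta\ll(1+|\xi|)^{A+\mu+\eps}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\Im z$, $\beta=d\chi$ and $\Xi=1+|\xi|$. In the smooth case, integrate by parts $n$ times along an invariant vector field. Lemma~\ref{lem:h}(iv) gives $\hH_\infty\ll\Xi^n(\Xi+|\beta|)^{-n}$. As $\dim\ft=A$, we may take $\omega=\Xi^n(\Xi+|\beta|)^{\mu-n}$ with $n>A+\mu$.

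In the canonical case, $\ft=\prod_{v\mid\infty}N_\RR^{G_v}$ and $\hH_\infty$ is a constant multiple of $\int_\ft e^{-z\cdot h_\infty+\ii\beta}$. The map $h_\infty$ is continuous, and it is linear on each maximal cone $\sigma$ of a complete simplicial fan in $\ft$. The integral over $\sigma$ is a constant times $\prod_e(z\cdot h_\infty(e)-\ii\beta(e))^{-1}$, where $e$ runs over the generators of $\sigma$. Hence
\[
\hH_\infty\ll\Pi(\xi,\beta):=\sum_\sigma\prod_e\bigl(1+|\xi\cdot h_\infty(e)-\beta(e)|\bigr)^{-1}.
\]
Since $e^{-z\cdot h_\infty}$ is Lipschitz and decays exponentially, we may also integrate by parts once on $\ft$. Differentiation multiplies this function by a constant $O(\Xi)$ on each cone, so $|\beta|\hH_\infty\ll\Xi\,\Pi$. We may thus take $\omega=\Xi(\Xi+|\beta|)^{\mu-1}\Pi$. The generators of each $\sigma$ form a basis of $\ft$, so the integral of $\Pi$ over $|\beta|\leq R$ is $O((\log2R)^{\dim\ft})$ for $R\geq1$, uniformly in $\xi$. Summing over $R=2^j\Xi$ with $j\geq0$, and using $\mu<1$, gives the claim.
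\end{proof}

\subsection{Poisson summation formula}
\begin{proposition}\label{prop:poisson}
There is $c_0>0$, depending only on $T$ and the measures, such that for $\Re s$ large
\[
Z_\delta(s)=c_0\sum_{\chi\in\cU}\int_{M_\RR}\hH(s\ell+\ii\alpha,\chi)\,d\alpha .
\]
\end{proposition}

\begin{proof}
The function $\delta e^{-s\ell\cdot h}$ is continuous, integrable and $U$-invariant. By Lemma~\ref{lem:h}(ii), its absolute value changes by a bounded factor under translation by a compact subset of $T_\infty$. Its sum over $T(K)$-translates therefore converges locally uniformly to a continuous integrable function on $\cG$. The Fourier transform of this function is integrable on $\Gamma$, by Proposition~\ref{prop:reg}, Lemma~\ref{lem:arch} and \eqref{eq:proper}. Apply Fourier inversion at the identity and use \eqref{eq:twist}.
\end{proof}

\section{Cone integrals}\label{sec:cone}

For $x\in\RR^r$ with $\frac1{2m_i}<x_i<\frac1{m_i}$ for all $i$, put
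\[
a(x)=\max_{\substack{\gamma\in\cR,\ 1\leq i\leq r\\\gamma_i>0}}\frac{L_\m\cdot\gamma-(\frac1{m_i}-x_i)\gamma_i}{L\cdot\gamma},\qquad
\mu(x)=\max_{J\text{ independent}}\sum_{i\in J}\sum_{k\in\cK_i}\lambda_i(kx_i).
\]
In the smooth case we call every such $x$ \emph{admissible}. In the canonical case we also require $\mu(x)<1$. The admissible vectors form an open set, by the monotonicity and left continuity of the $\lambda_i$. This section proves the following result.

\begin{theorem}\label{thm:cont}
Let $\delta$ be a test function and let $x$ be admissible.
\begin{enumerate}
\item The function $Z_\delta$ extends meromorphically to $\Re s>a(x)$. For $|\Im s|\geq1$ and $\Re s$ in a compact subset of $(a(x),\infty)$, we have $Z_\delta(s)\ll|\Im s|^{A+\mu(x)+\eps}$.
\item The poles in this half-plane are real, and the order at $\theta$ is at most $b(L,\theta)$.
\item There is $c_1>0$, independent of $\delta$, such that for $\theta>a(x)$
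\[
\lim_{s\to\theta}(s-\theta)^\rho Z_\delta(s)=c_1\sum_{\substack{\kk\in\cK\\L_\kk=\theta L}}\ \sum_{\chi\in\cU}\ \Res_{z_1=1/k_1}\cdots\Res_{z_r=1/k_r}\hH(z,\chi).
\]
\end{enumerate}
\end{theorem}

\subsection{Smoothing}
We shall twice use the following form of Fourier inversion.

\begin{lemma}\label{lem:slice}
Let $\Psi$ be a continuous function on $\RR^n$ dominated by an integrable tame function, and let $g(y)=\int\Psi(\xi)e^{\ii\xi\cdot y}d\xi$. If $g$ is integrable on a subspace $V$, then $\int_Vg=(2\pi)^{\dim V}\int_{V^\perp}\Psi$.
\end{lemma}

\begin{proof}
The restriction of $g$ to $V$ is the Fourier transform of $\xi\mapsto\int_{V^\perp}\Psi(\xi+\alpha)\,d\alpha$. This function on $V$ is integrable, and it is continuous by tameness. Apply Fourier inversion at $\xi=0$.
\end{proof}

Choose a non-zero smooth function $\varphi\geq0$ on $W$, supported in a small ball about a large multiple of $y^0$. By Lemma~\ref{lem:h}(ii), we can arrange that $y+\sum_{v\in S_0}h_v(t_v)$ lies in the orthant for all $y\in\supp\varphi$ and all $t_v$, and that $\ell\cdot y$ varies by at most $1$ on $\supp\varphi$. The entire function
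\[
\hphi(z)=\int_W\varphi(y)e^{-z\cdot y}\,dy
\]
depends only on $z$ modulo $M_\CC$. It is positive for real $z$, and $\hphi(s\ell)\neq0$ for $|\Im s|\leq1$. For a real parameter $\tau$ and $\chi\in\cU$, put
\[
\Psi_\chi(z)=\hH(z,\chi)\,\hphi(z-\ii\tau\ell).
\]

Let $\mathsf I_{i,c}$ denote the operation $\frac1{2\pi\ii}\int_{\Re z_i=c}dz_i$, and let $\mathsf R_{i,k}$ denote the residue at $z_i=1/k$, where $k\in\cK_i$. We call $c$, respectively $1/k$, the \emph{abscissa} of the operation.

\begin{lemma}\label{lem:bound}
For each $i$ let $\mathsf O_i$ be one of these operations in the variable $z_i$, with abscissa $c_i>\frac1{2m_i}$, such that no line of integration meets a polar hyperplane of any $\Psi_\chi$. Let $\mu$ be the sum of $\lambda_i(kc_i)$ over the integrated variables $i$ and over $k\in\cK_i$. In the canonical case assume that $\mu<1$. Then
\[
\sum_{\chi\in\cU}\mathsf O_1\cdots\mathsf O_r\bigl(\Psi_\chi(z)e^{z\cdot y}\bigr)\ll(1+|\tau|)^{A+\mu+\eps}e^{c\cdot y}\qquad(y\in\RR^r).
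\]
The sum of the absolute values of the integrands is dominated by an integrable tame function. The lines may be moved by the residue theorem within the range of these hypotheses.
\end{lemma}

\begin{proof}
If $\mathsf O_i=\mathsf R_{i,k}$, then only characters with $\chi_i^k=1$ contribute. Such $\chi_i$ have bounded order and conductor, so they lie in a finite set, and the $L$-functions in the variable $z_i$ contribute $O(1)$. The other $L$-functions contribute $O((1+|\Im z|+|d\chi|)^{\mu+\eps})$. (If a line passes through a point $1/k$ at which a pole of an $L$-function is cancelled, apply the maximum principle on a small disc about that point.) The factor $\Phi$ and the factors at the finite places of $S_1$ are bounded.

Write $\Im z=\xi+\alpha$ with $\xi\in W$ and $\alpha\in M_\RR$, and let $\ell_W$ be the orthogonal projection of $\ell$ to $W$. We use \eqref{eq:twist}, Lemma~\ref{lem:arch} with exponent $\mu+\eps$, and the rapid decay of $\hphi$. For any $n$, the integrand is $O(e^{c\cdot y}\Omega_\chi(\Im z))$, where
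\[
\Omega_\chi(\xi+\alpha)=\omega\bigl(\xi,d(\chi\chi_\alpha)\bigr)\,(1+|\xi-\tau\ell_W|)^{-n}.
\]
These functions are tame, uniformly in $\chi$ and $\tau$. By \eqref{eq:proper} and Lemma~\ref{lem:arch}, for large $n$,
\[
\sum_{\chi\in\cU}\int_{\RR^r}\Omega_\chi\ll\int_W\frac{(1+|\xi|)^{A+\mu+2\eps}}{(1+|\xi-\tau\ell_W|)^n}\,d\xi\ll(1+|\tau|)^{A+\mu+2\eps}.
\]
By tameness, the same bound holds for the integral over the coordinate subspace of the integrated variables. Away from the poles, the majorant is uniform as the abscissae of the lines increase over a compact range. This justifies the contour shifts.
\end{proof}

Define
\[
f(y)=\sum_{\chi\in\cU}\mathsf I_{1,c_1}\cdots\mathsf I_{r,c_r}\bigl(\Psi_\chi(z)e^{z\cdot y}\bigr),\qquad c_i>1/m_i .
\]
This is a continuous function which does not depend on $c$. By the choice of $\varphi$, each $\Psi_\chi$ is the Laplace transform of a complex measure supported on the orthant. Hence $f$ vanishes outside the orthant. For $\Re s$ large, Lemma~\ref{lem:slice} with $V=W$ and Proposition~\ref{prop:poisson} give
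\begin{equation}\label{eq:key}
Z_\delta(s)\,\hphi((s-\ii\tau)\ell)=c_2\int_Cf(y)e^{-s\ell\cdot y}\,dy,
\end{equation}
with $c_2>0$ independent of $\delta$ and $\tau$.

\subsection{Expansion of the density}
For each $I\subset\{1,\dots,r\}$, with complement $I^c$, choose $J_I\subset I^c$ such that the $D_i$ with $i\in J_I$ form a basis of the span of $\{D_i:i\in I^c\}$ in $\Pic(X)_\RR$. Define $x^I\in\RR^{I^c}$ by $x_i^I=x_i$ for $i\in J_I$ and $x_i^I=1/m_i$ otherwise. Put $\cK_I=\prod_{i\in I}\cK_i$.

If $\gamma\in\cR$ and $\supp\gamma\not\subset I$, then $\gamma_j>0$ for some $j\in J_I$. Therefore, for $\kk\in\cK_I$,
\begin{equation}\label{eq:ray}
\sum_{i\in I}\frac{\gamma_i}{k_i}+x^I\cdot\gamma_{I^c}\leq L_\m\cdot\gamma-\Bigl(\frac1{m_j}-x_j\Bigr)\gamma_j\leq a(x)\,\ell\cdot\gamma .
\end{equation}

Put $\mathsf E_i=\mathsf I_{i,c_i}-\sum_{k\in\cK_i}\mathsf R_{i,k}$ with $c_i>1/m_i$. Since the poles are simple, we may define functions $f_{I,\kk}$ on $\RR^{I^c}$ by
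\[
e^{\sum_{i\in I}y_i/k_i}f_{I,\kk}(y_{I^c})=\sum_{\chi\in\cU}\ \prod_{i\in I}\mathsf R_{i,k_i}\prod_{i\notin I}\mathsf E_i\ \bigl(\Psi_\chi(z)e^{z\cdot y}\bigr).
\]
Expanding the product of the operations $\mathsf I_{i,c_i}=\mathsf E_i+\sum_k\mathsf R_{i,k}$ gives
\begin{equation}\label{eq:expand}
f(y)=\sum_I\sum_{\kk\in\cK_I}e^{\sum_{i\in I}y_i/k_i}f_{I,\kk}(y_{I^c}).
\end{equation}

\begin{lemma}\label{lem:expand}
If $x$ is admissible, then for $y$ in the orthant of $\RR^{I^c}$,
\[
f_{I,\kk}(y)\ll(1+|\tau|)^{A+\mu(x)+\eps}\,e^{x^I\cdot y+\eps|y|}.
\]
\end{lemma}

\begin{proof}
After decreasing $x$ slightly, we may assume that no $x_i$ has the form $1/k$. For $i\in J_I$, move the line to the left, so that
\[
\mathsf E_i=\mathsf I_{i,x_i}-\sum_{k\in\cK_i,\ 1/k<x_i}\mathsf R_{i,k}.
\]
For the other $i\notin I$, take $c_i$ close to $1/m_i$. In each term of the expanded product, the abscissa in any variable $i\notin I$ is at most $x_i^I+\eps$. Only the integrals with $i\in J_I$ contribute to the exponent $\mu$ of Lemma~\ref{lem:bound}, so $\mu\leq\mu(x)$. That lemma now gives the bound.
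\end{proof}

\subsection{Integration over the cone}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By \eqref{eq:expand}, the integral in \eqref{eq:key} is the sum of the functions
\begin{equation}\label{eq:pieces}
Z_{I,\kk}(s)=\int_Ce^{-\Lambda_s(y)}f_{I,\kk}(y_{I^c})\,dy,\qquad\Lambda_s(y)=s\ell\cdot y-\sum_{i\in I}\frac{y_i}{k_i}.
\end{equation}
Fix $I$ and $\kk$, and choose an ordering of $\cR$. For a non-zero face $F$ of $C$, let $\gamma(F)$ be the first element of $\cR\cap F$. Up to overlaps of measure zero, $F$ is the disjoint union of the cones $\RR_{\geq0}\gamma(F)+F'$, where $F'$ runs over the facets of $F$ not containing $\gamma(F)$. By iteration we obtain the so-called pulling triangulation of $C$. Each of its simplicial cones has generators $\gamma^j=\gamma(F_j)$ for a flag of faces $F_1\subset\dots\subset F_\rho=C$ with $\dim F_j=j$.

On such a cone write $y=\sum_jt_j\gamma^j$ with $t_j\geq0$. If $\supp\gamma^j\subset I$, then $y_{I^c}$ does not depend on $t_j$, and integration over $t_j$ gives the factor $\Lambda_s(\gamma^j)^{-1}$. By Lemma~\ref{lem:expand} and \eqref{eq:ray}, the integrand decays exponentially in all the other $t_j$ when $\Re s>a(x)$. So this cone contributes
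\begin{equation}\label{eq:simplex}
g(s)\prod_{j:\ \supp\gamma^j\subset I}\frac1{\Lambda_s(\gamma^j)},
\end{equation}
where $g$ is holomorphic on $\Re s>a(x)$ and is $O((1+|\tau|)^{A+\mu(x)+\eps})$ on each smaller closed half-plane. Each $\Lambda_s(\gamma^j)$ is a non-constant linear function of $s$ with a real zero. This gives the meromorphic continuation. Taking $\tau=\Im s$ in \eqref{eq:key} gives the bound in (i) and shows that there are no non-real poles.

Now let $\theta$ be real and take $\tau=0$. Call $\gamma\in\cR$ \emph{critical} if $\supp\gamma\subset I$ and $\Lambda_\theta(\gamma)=0$. Choose the ordering so that the critical elements come last. If $\gamma^j$ is critical, then so is every element of $\cR\cap F_j$. Extending $\kk$ arbitrarily to an element of $\cK$, we see that $\theta L-L_\kk$ vanishes on $F_j$, whence $j\leq b(L,\theta)$. Thus at most $b(L,\theta)$ factors in \eqref{eq:simplex} have a pole at $\theta$. This proves (ii).

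A pole of order $\rho$ requires $I=\{1,\dots,r\}$ and $L_\kk=\theta L$. In that case $f_{I,\kk}$ is the constant $\hphi(\theta\ell)\sum_\chi\mathsf R_{1,k_1}\cdots\mathsf R_{r,k_r}\hH(z,\chi)$, and $Z_{I,\kk}(s)=f_{I,\kk}\,(s-\theta)^{-\rho}\int_Ce^{-\ell\cdot y}dy$. This proves (iii).
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Tauberian argument}
Write $Z=Z_{\delta_\m}$, and let $N(B)$ be the number of semi-integral $t\in T(K)$ with $H(t)\leq B$. The Fujita invariant is $a=\max_{\gamma\in\cR}(L_\m\cdot\gamma)/(L\cdot\gamma)$. We have $0<a(x)<a$, and $b(L,\theta)=0$ for $\theta>a$.

\begin{proposition}\label{prop:taub}
If $x$ is admissible, then
\[
N(B)=\sum_{\theta>a(x)}\Res_{s=\theta}\frac{Z(s)B^s}s+O\Bigl(B^{a-\frac{a-a(x)}{1+A+\mu(x)}+\eps}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $N_0(B)$ be the sum of residues and put $\kappa=A+\mu(x)$. Take a smooth $\psi\geq0$ supported in $[-1,1]$ with integral $1$, and put $\widetilde\psi(s)=\int\psi(y)e^{sy}dy$. For $R\geq1$ and large $c$,
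\[
N_R(B):=\int N(Be^{y/R})\psi(y)\,dy=\frac1{2\pi\ii}\int_{\Re s=c}Z(s)B^s\,\widetilde\psi(s/R)\,\frac{ds}s .
\]
Move the line to $\Re s=a(x)+\eps$. By Theorem~\ref{thm:cont}, the new integral is $O(B^{a(x)+\eps}R^{\kappa+\eps})$. The residues contribute
\[
\int N_0(Be^{y/R})\psi(y)\,dy=N_0(B)+O(B^{a+\eps}/R).
\]
As $N$ is non-decreasing, $N_R(Be^{-1/R})\leq N(B)\leq N_R(Be^{1/R})$. Take $R=B^{(a-a(x))/(1+\kappa)}$.
\end{proof}

\subsection{Non-vanishing}
In this subsection we assume that there is a semi-integral point $t_0\in T(K)$. Our test functions will differ from $\delta_\m$ only outside $S_0$, and there they will be $T(\cO_v)$-invariant. So one group $U$ serves for all of them. Consider the finite group
\[
\cV=\{\chi\in\Gamma:\chi_i^k=1\text{ for all $i$ and all }k\in\cK_i\}\subset\cU .
\]
Since $\cK_i$ generates $\fM_i$, it follows from \eqref{eq:cosets} that each $\chi\in\cV$ is trivial on the local semi-integral points at every $v\notin S_0$. As $\chi(t_0)=1$, the point $t_0$ lies in the open subgroup $T_\cV$ of $\prod_{v\in S_0}T(K_v)$ on which all $\chi\in\cV$ are trivial. By orthogonality, for real $z\in\cT$,
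\begin{equation}\label{eq:positive}
\sum_{\chi\in\cV}\prod_{v\in S_0}\hH_v(z,\chi)=\#\cV\int_{T_\cV}\prod_{v\in S_0}\delta_{\m,v}(t_v)e^{-z\cdot h_v(t_v)}\,dt>0 .
\end{equation}

Let $w$ be a place of $K_i$ over $v\notin S_0$ with $f_w=1$, and let $n\in\fM_i$. We use two kinds of local factor $\delta_{w,n}$ on $T(K_v)$. One of the \emph{first kind} is the indicator function of $\iota_i(\pi_w)^nT(\cO_v)$. One of the \emph{second kind}, which we use only for Campana points with all weights at least $2$, is $\delta_w^{(n)}-\delta_w^{(n-1)}$. In both cases the local Fourier transform is $u_w^n\psi_w(z,\chi)$, with $\psi_w$ independent of $n$. For the first kind $\psi_w=1$. For the second kind, Lemma~\ref{lem:blowup} gives
\[
\psi_w=(1-u_w^{m_i-1})\sum_{\substack{\sigma\in\Sigma^{G_v}\\O_w\subset\sigma}}\ \prod_{\substack{(j,w')\neq(i,w)\\O_{w'}\subset\sigma}}\ \sum_{n'\in\fM_j}u_{w'}^{n'},
\]
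and here $\chi\in\cV$ forces $\chi_j=1$ for all $j$, because $m_j,m_j+1\in\cK_j$. So in both cases, uniformly on $\cT$,
\begin{equation}\label{eq:psi}
\psi_w(z,\chi)=1+O(q_v^{-1/4}),\qquad\psi_w(z,\chi)=\psi_w(z,1)>0\quad\text{if $\chi\in\cV$ and $z$ is real}.
\end{equation}

\begin{proposition}\label{prop:nonvan}
Let $x$ be admissible, and suppose that no $\zeta_{K_i}$ vanishes on $[m_ix_i,1)$. Let $\theta\geq a(x)$ satisfy $p:=b(L,\theta)\geq1$. Fix one of the two kinds. Then one can replace finitely many factors of $\delta_\m$ by factors $\delta_{w,n}$ of that kind so that the resulting $Z_\delta$ has a pole of order $p$ at $\theta$.
\end{proposition}

\begin{proof}
As admissibility is an open condition, Theorem~\ref{thm:cont} applies near $\theta$. By linearity, it suffices to find $\delta$ whose new factors are linear combinations of the $\delta_{w,n}$. Take $\tau=0$. Choose a face $F$ of dimension $p$ and $\kk\in\cK$ such that $\theta L-L_\kk$ vanishes on $F$, and let $I=\supp F$.

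\emph{Step 1: a base point.} The linear form $\Lambda_\theta(y)-x^I\cdot y_{I^c}$ on $W$ vanishes on $F$. By \eqref{eq:ray}, it is non-negative on the elements of $\cR$ outside $F$. By duality of polyhedral cones, it equals $c\cdot y$ on $W$ for some $c\in\RR_{\geq0}^r$, and vanishing on $F$ forces $c_i=0$ for $i\in I$. Put $z_i^*=1/k_i$ for $i\in I$ and $z_i^*=x_i^I+c_i$ for $i\notin I$. Then
\begin{equation}\label{eq:zstar}
z^*\in\theta\ell+M_\RR,\qquad z_i^*\geq x_i\quad\text{for all }i .
\end{equation}
To check the inequality for $i\in I$, choose $\gamma\in\cR\cap F$ with $\gamma_i>0$. Then
\[
L_\m\cdot\gamma-\Bigl(\frac1{m_i}-x_i\Bigr)\gamma_i\leq\theta L\cdot\gamma=L_\kk\cdot\gamma\leq L_\m\cdot\gamma-\Bigl(\frac1{m_i}-\frac1{k_i}\Bigr)\gamma_i .
\]

\emph{Step 2: removing the other poles.} For each $i$ choose a place $w_i$ of $K_i$ with $f_{w_i}=1$, so that these lie over distinct places outside $S_0$. Put $\cK_i'=\cK_i\setminus\{k_i\}$ for $i\in I$, and $\cK_i'=\cK_i$ otherwise. As $\fM_i$ is a semigroup, some linear combination of the $\delta_{w_i,n}$ has transform
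\[
u_{w_i}^{m_i}\,\psi_{w_i}\prod_{k\in\cK_i'}\bigl(1-q_{w_i}u_{w_i}^k\bigr).
\]
Let $\delta$ be the test function with these $r$ new factors. If $\chi_i^k=1$, then $1-q_{w_i}u_{w_i}^k=1-q_{w_i}^{1-kz_i}$ cancels the pole of $L(\chi_i^k,kz_i)$. Hence, for $\chi\in\cU$, the function
\[
R(z,\chi)=\hH(z,\chi)\prod_{i\in I}(z_i-1/k_i)
\]
is holomorphic on $\cT$. We claim that
\begin{equation}\label{eq:nonzero}
\sum_{\chi\in\cV}R(z^*,\chi)\neq0 .
\end{equation}
The factors outside $S_0$ are the same for all $\chi\in\cV$, and those in $S_0$ are dealt with by \eqref{eq:positive}. By Proposition~\ref{prop:reg} and \eqref{eq:psi}, what remains is a positive number times a product of values of $(1-q_{w_i}^{1-s})\zeta_{K_i}^{S_1}(s)$ or $(s-1)\zeta_{K_i}^{S_1}(s)$ at the real points $s=kz_i^*$. We have $kz_i^*\geq m_ix_i$ by \eqref{eq:zstar}, so these values are non-zero by hypothesis.

\emph{Step 3: the leading coefficient.} Put $M_F=M_\RR\cap\RR^{I^c}$. We show that
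\begin{equation}\label{eq:lead}
\lim_{s\to\theta}(s-\theta)^pZ_\delta(s)=c_3\sum_{\chi\in\cU}\int_{M_F}R(z^*+\ii\alpha,\chi)\,d\alpha,
\end{equation}
where $c_3>0$ and the right-hand side converges absolutely. The argument remains valid if $\delta$ is altered at further places.

By Step 2, the only non-zero terms \eqref{eq:pieces} are those indexed by a subset $I'\subset I$ and the restriction of $\kk$ to $I'$. If $I'\neq I$, then the generators in \eqref{eq:simplex} with support in $I'$ lie in a proper face of $F$. There are fewer than $p$ of them, so the term does not affect the limit.

For $I'=I$, put $g(y)=f_{I,\kk}(y)e^{-z^*_{I^c}\cdot y}$ on $\RR^{I^c}$. No poles obstruct the variables in $I^c$. By Lemma~\ref{lem:bound} and the left continuity of the $\lambda_i$, their lines may be placed anywhere near $z^*_{I^c}$. Thus
\[
g(y)=(2\pi)^{-\#I^c}\sum_{\chi\in\cU}\int_{\RR^{I^c}}R(z^*+\ii\xi,\chi)\,\hphi(z^*+\ii\xi)\,e^{\ii\xi\cdot y}\,d\xi,
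\]
and moving the lines slightly to the left shows that $g$ decays exponentially on the orthant. Outside the orthant $g$ vanishes. Indeed, by Proposition~\ref{prop:reg} and the choice of $\varphi$, after taking the residues each $\Psi_\chi$ is still, for $\Re z_{I^c}$ large, the Laplace transform of a measure supported on the orthant.

By \eqref{eq:zstar}, for $\eps>0$ we have
\[
Z_{I,\kk}(\theta+\eps)=\int_Ce^{-\eps\ell\cdot y}g(y_{I^c})\,dy .
\]
Let $\overline W$ be the image of $W$ in $\RR^{I^c}$. The kernel of this projection is the span $W_F$ of $F$, and the orthogonal complement of $\overline W$ in $\RR^{I^c}$ is $M_F$. Any point of $\overline W$ in the orthant lifts to a point $y^1\in C$, because $F$ contains a point with support $I$. The integral of $\eps^pe^{-\eps\ell\cdot y}$ over the fibre of $C$ through $y^1$ is
\[
\int_{W_F}\mathbf 1_C(\eps y^1+y)\,e^{-\ell\cdot(\eps y^1+y)}\,dy .
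\]
This is bounded uniformly in $\eps$ and $y^1$, since $\ell\cdot y\gg|y|$ on $C$. It tends to $\int_Fe^{-\ell\cdot y}dy>0$ as $\eps\to0$. By dominated convergence, $\eps^pZ_{I,\kk}(\theta+\eps)$ tends to a positive multiple of $\int_{\overline W}g$. Now Lemma~\ref{lem:slice} and \eqref{eq:key} give \eqref{eq:lead}, because $\hphi(z^*+\ii\alpha)=\hphi(\theta\ell)$ for $\alpha\in M_F$.

\emph{Step 4: a non-zero Fourier coefficient.} Let $\nu$ be the finite complex measure on $\cU\times M_F\subset\Gamma$ with the continuous density $R(z^*+\ii\alpha,\chi)$. For $t\in\cG$ put $\widehat\nu(t)=\int_\Gamma\chi(t)\,d\nu(\chi)$. By \eqref{eq:nonzero}, the sum of the translates of $\nu$ by $\cV$ is not the zero measure. Its Fourier transform is $\#\cV\cdot\mathbf 1_{\cV^\perp}\widehat\nu$, so $\widehat\nu$ is non-zero somewhere on the annihilator $\cV^\perp\subset\cG$. By Pontryagin duality and the definition of $\cV$, the elements
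\[
t^*=\prod_{i=1}^r\prod_{k\in\cK_i}\iota_i(t_{i,k})^k,\qquad t_{i,k}\in\A_{K_i}^*,
\]
are dense in $\cV^\perp$. As $\widehat\nu$ is continuous, we may fix one with $\widehat\nu(t^*)\neq0$.

\emph{Step 5: approximation by large primes.} The map $\A_{K_i}^*\to\cG$ factors through $\mathcal C_i=\A_{K_i}^*/K_i^*U_i$ for a compact open subgroup $U_i$ of the finite ideles. By Hecke's theorem \cite[Ch.~XV, \S5]{LAN}, the classes of the $\pi_w$, ordered by $q_w$, are equidistributed in the compact group $\mathcal C_i/\RR_{>0}$. Let $[Y]\in\RR_{>0}\subset\A_{K_i}^*$ denote the element of idelic norm $Y$. Together with the prime ideal theorem, equidistribution shows the following. Given a neighbourhood of $t_{i,k}$ in $\mathcal C_i$, for all large $Y$ there are $\gg Y/\log Y$ places $w$ with $q_w\asymp Y$ such that $\pi_w[Y]$ lies in that neighbourhood. Only $O(Y^{1/2})$ of them have $f_w>1$.

Take $Y_{i,k}=\exp\bigl(ny_i^0/(k\,\#\cK_i)\bigr)$ with $n\to\infty$. The element $\prod_{i,k}\iota_i([Y_{i,k}])^k$ of $\fA$ is trivial, because $\log|\alpha|$ takes the value $n\alpha\cdot y^0=0$ on it for every $\alpha\in M$. We can therefore choose a sequence of tuples $(w_{i,k})$ of places with $f_{w_{i,k}}=1$, lying over distinct places of $K$ and with norms tending to infinity, such that
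\[
t':=\prod_{i,k}\iota_i(\pi_{w_{i,k}})^k\longrightarrow t^*\quad\text{in }\cG .
\]
Let $\delta'$ be obtained from $\delta$ by inserting the factors $\delta_{w_{i,k},k}$. The transforms \eqref{eq:local} which they replace are $1+O(q_v^{-1/2})$ on $\cT$. By \eqref{eq:psi}, passing from $\delta$ to $\delta'$ multiplies $R(z^*+\ii\alpha,\chi)$ by
\[
(1+o(1))\,(\chi\chi_\alpha)(t')\prod_{i,k}q_{w_{i,k}}^{-kz_i^*},
\]
uniformly in $\chi$ and $\alpha$. So the limit \eqref{eq:lead} for $\delta'$ is a positive multiple of $\widehat\nu(t')+o(1)=\widehat\nu(t^*)+o(1)$. This is eventually non-zero.
\end{proof}

\begin{corollary}\label{cor:nonvan}
Under the hypotheses of Proposition~\ref{prop:nonvan}, the following hold.
\begin{enumerate}
\item There are a finite set $V$ of finite places and compact open sets $\Omega_v\subset T(K_v)$, $v\in V$, with the following property. If each $H_v$ is multiplied by a constant $c_v>0$ on $\Omega_v$, then $Z$ has a pole of order $b(L,\theta)$ at $\theta$, unless $(c_v^{-\theta})_{v\in V}$ is a zero of a certain non-zero polynomial.
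\item For Campana points with all $m_i\geq2$, there is a model obtained from $\cX$ by the blow-ups of Lemma~\ref{lem:blowup} at finitely many places for which $Z$ has a pole of order $b(L,\theta)$ at $\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take the test function with factors $\mathbf 1_{\Omega_v}$, $v\in V$, of the first kind given by the proposition. The zeta function of the new height is
\[
\sum_{V'\subset V}Z_{V'}(s)\prod_{v\in V'}(c_v^{-s}-1),
\]
where $Z_{V'}$ belongs to the old height and the test function with factors $\mathbf 1_{\Omega_v}$ for $v\in V'$ only. Each $Z_{V'}$ has a pole of order at most $p=b(L,\theta)$, with equality for $V'=V$. So the coefficient of $(s-\theta)^{-p}$ is a non-zero polynomial in the $c_v^{-\theta}$.

For (ii), use factors of the second kind. Then $Z_\delta$ is an alternating sum of the zeta functions of finitely many such models. Each has a pole of order at most $p$, so one of them has a pole of order exactly $p$.
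\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
In the smooth case every $x$ is admissible, and $a(x)\to a_0$ as each $x_i\to\frac1{2m_i}$. So (i) follows from Theorem~\ref{thm:cont}. For (ii), apply Corollary~\ref{cor:nonvan}(i) in turn to the finitely many $\theta>a_0$ with $b(L,\theta)\geq1$. At each stage the Laurent coefficients are continuous in the $c_v$. Taking the $c_v$ close to $1$ therefore preserves the poles already obtained.
\end{proof}

From now on $L=L_\m$ and $H$ is any height which is canonical at infinity. Thus $a=1$ and $A=0$. Writing $x_i=(1-\eta_i)/m_i$ with $0<\eta_i<\frac12$, we have
\[
a(x)=1-\min_i\varpi_i\eta_i .
\]
We have $b(L_\m,\theta)\geq1$ exactly when, for some $\gamma\in\cR$ and $\kk\in\cK$,
\begin{equation}\label{eq:poles}
\theta=1-\sum_{i=1}^r\Bigl(1-\frac{m_i}{k_i}\Bigr)\frac{\gamma_i}{m_i\,L_\m\cdot\gamma}.
\end{equation}
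For Darmon points this means $\theta=1$. For Campana points it forces $\theta=1$ or $\theta\leq\vartheta$, and the value $\vartheta$ occurs if all $m_i\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta_i=\kappa/(m_i+1)$ with $1<\kappa<\frac32$, so that $a(x)=1-\kappa(1-\vartheta)$. Suppose that $1+\mu(x)<\kappa$. Then $x$ is admissible, and the exponent of the error in Proposition~\ref{prop:taub} is less than $\vartheta$. The formula then follows from Theorem~\ref{thm:cont}(ii) and \eqref{eq:poles}, once the poles to the left of $\vartheta$ are absorbed into the error.

In case (c) we have $\mu(x)=0$. In case (b) we have $m_ix_i>\frac78$ for $\kappa<\frac98$, so $\mu(x)=0$ by Note~\ref{note:qrh}. In case (a), note that
\[
1-m_ix_i=\frac\kappa{m_i+1},\qquad1-(m_i+1)x_i=\frac{\kappa-1}{m_i},\qquad(m_i+2)x_i\geq1 .
\]
So \eqref{eq:convex} gives
\[
\mu(x)\leq\frac\Delta2\Bigl(\frac3{2(2\Delta+1)}+\frac1{4\Delta}\Bigr)<\frac12,
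\]
and it suffices to take $\kappa$ close to $\frac32$.

Now let $t_0\in T(K)$ be a geometric Campana point, and enlarge $S_0$ so that $t_0\in T(\cO_v)$ for $v\notin S_0$. We follow the positivity argument of \cite[\S6]{SS}. In Theorem~\ref{thm:cont}(iii) with $\theta=1$, only $\kk=\m$ occurs, and only the finite group $\cV'$ of characters with all $\chi_i^{m_i}=1$ contributes. For real $z_i>1/m_i$, the sum $\sum_{\chi\in\cV'}\hH(z,\chi)$ is $\#\cV'$ times the integral of $\delta_\m e^{-z\cdot h}$ over the common kernel of $\cV'$. Restrict this integral to the adeles which are close to $t_0$ at $S_0$ and which, at each other place $v$, lie in $T(\cO_v)$ or in some $\iota_i(\pi_w)^{m_i}T(\cO_v)$ with $f_w=1$. For $z_i$ near $1/m_i$ we obtain
\[
\sum_{\chi\in\cV'}\hH(z,\chi)\gg\prod_{v\notin S_0}\Bigl(1+\sum_{i=1}^r\sum_{\substack{w\mid v\\f_w=1}}q_v^{-m_iz_i}\Bigr)\gg\prod_{i=1}^r\zeta_{K_i}(m_iz_i).
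\]
Hence the iterated residue is positive, and $\deg P=\rho-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $x_i=1/(m_i+1)$. This vector is admissible, being larger than the one just used, and $a(x)=\vartheta$. Apply Corollary~\ref{cor:nonvan} with $\theta=\vartheta$. The preceding proof applies to the new model or height, and $B^\vartheta Q(\log B)$ is the residue of $Z(s)B^s/s$ at a pole of order $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In both cases Theorem~\ref{thm:main}(a) applies and $b=\rho$, so we use Theorem~\ref{thm:cont}(iii) with $\theta=\vartheta$.

In (i), $\Delta=1$ and $\cU$ is trivial. The relevant $\kk$ have one entry $m+1$ and all other entries $m$. By Proposition~\ref{prop:reg}, each residue is a positive multiple of $\zeta(\frac m{m+1})$, which is negative.

In (ii), let $n_\cX$ be the order of the torsion subgroup of $\cU$. By Lemma~\ref{lem:inv}, we can choose $U$, and hence $n_\cX$, independently of $m$. The only relevant $\kk$ is $(m+1,\dots,m+1)$. A contributing character has $\chi_i^{m+1}=1$ for all $i$. It is therefore torsion, and coprimality gives $\chi_i=1$ for all $i$. So the sum is over $\cV$, and the claim follows from \eqref{eq:positive} and Proposition~\ref{prop:reg}.
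\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For Campana points take $\eta_i$ slightly less than $1/(m_i+\Delta)$. Then $(m_i+1)x_i\geq1$, so $\mu(x)\leq\frac{\Delta}{2(1+\Delta)}<\frac12$. For Darmon points take all $\eta_i$ equal to a number $\eta$ slightly less than $\min(\frac12,\frac2\Delta)$. Then $\mu(x)\leq\frac12\Delta\eta<1$ and $\eta/(1+\mu(x))>1/(\Delta+2)$. In both cases \eqref{eq:poles} shows that $1$ is the only possible pole in $\Re s>a(x)$. Apply Proposition~\ref{prop:taub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(i) Recall that the Lindel\"of function of $\zeta$ is continuous and non-increasing \cite[\S5.1]{TIT}. For the models in question $\cU$ is trivial, so the bound for $\zeta$ gives $\lambda_i(\frac m{m+1})=0$. Proposition~\ref{prop:taub} with $x_i=1/(m+1)$ then gives the estimate.

Conversely, let $Z_1$ be the zeta function for $\PP^1$, and put $u=2s-1$. The zeta function for $(\PP^1)^d$ is $Z_1^d$, and by Example~\ref{ex:theta} the condition $\Re s>\vartheta$ means $\Re u>\frac m{m+1}$. By partial summation, the assumed estimate gives $Z_1(s)^d\ll|s|$ for $|\Im s|\geq1$ in any closed strip within this half-plane. As $d$ is arbitrary, $Z_1(s)\ll|s|^\eps$ there.

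We have $Z_1(s)=4\sum_nr(n)n^{-2s/m}-2$, where $n$ runs over the $m$-full positive integers and $r(n)$ counts the $m$-full positive integers up to $n$ which are coprime to $n$. An $m$-full number is uniquely of the form $n_1^mn_2$, where every prime factor of $n_2$ has exponent strictly between $m$ and $2m$. There are $O(Y^{1/(m+1)+\eps})$ such $n_2\leq Y$. Summing over $n_1$ first gives
\[
r(n)=c\,n^{1/m}\prod_{p\mid n}g_p+O\bigl(n^{1/(m+1)+\eps}\bigr),\qquad g_p=\frac{1-p^{-1}}{1+\sum_{m<k<2m}p^{-k/m}},
\]
with $c>0$. Hence, in the same strips,
\[
Z_1(s)=4c\prod_p\Bigl(1+g_p\sum_{k\geq m}p^{-ku/m}\Bigr)+O(1)=\zeta(u)\Phi_1(u)+O(1),
\]
where the product is understood by continuation and $\Phi_1$ is an absolutely convergent Euler product. In such a strip, $\Phi_1$ is the product of a function bounded away from $0$ and finitely many non-zero holomorphic functions periodic in $\Im u$. So each point is the centre of a small circle on which $|\Phi_1|\gg1$, uniformly. The maximum principle gives $\zeta(u)\ll|u|^\eps$ for $|\Im u|\geq3$ in closed strips within $\Re u>\frac m{m+1}$. Continuity of the Lindel\"of function extends this to the boundary line.

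(ii) Here $\Delta=\rho=1$ and $\vartheta=\frac9{10}$. In Theorem~\ref{thm:cont}(iii), only $\kk=(4,2)$ occurs. Let $\chi_5$ be the Legendre symbol modulo $5$, and let $V$ be a finite set of primes containing $5$. For $\chi\in\{1,\chi_5\}$, let $r_V(\chi)$ be the iterated residue at $z=(\frac14,\frac12)$ of the continuation of
\[
\prod_{p\notin V}\Bigl(1+\sum_{k\geq3}\chi(p)^kp^{-kz_1}+\sum_{k\geq2}\chi(p)^kp^{-kz_2}\Bigr).
\]
At this point each factor is positive and equals $1+\chi(p)p^{-3/4}+O(p^{-1})$. By the factorisation in Proposition~\ref{prop:reg}, $r_V(\chi)$ has the sign of $L(\chi,\frac34)$. Thus $r_V(1)<0$, and in the same way the residue of $Z$ at $\vartheta$ is negative for the Batyrev--Tschinkel height. On the other hand $L(\chi_5,\frac34)>0$, as one sees by grouping the terms in blocks of five and using convexity. Adding a prime $p$ with $\chi_5(p)=-1$ to $V$ multiplies $r_V(\chi_5)/r_V(1)$ by $1+2p^{-3/4}+O(p^{-1})$. So we can choose $V$ with $r_V(1)+r_V(\chi_5)>0$.

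Let $\Omega_5$ be the group of squares in $\ZZ_5^*$, and let $\Omega_p=\ZZ_p^*$ for the other $p\in V$. For the test function with factors $\mathbf 1_{\Omega_p}$, $p\in V$, only the characters $1$ and $\chi_5$ contribute, and they have the same local factors at $V$ and at infinity. Its zeta function therefore has a positive residue at $\vartheta$. Now multiply $H_p$ by $c\geq1$ outside $\Omega_p$, for each $p\in V$. The residue of the new $Z$ at $\vartheta$ is a real polynomial in $c^{-\vartheta}$. It is negative at $c=1$ and has a positive limit as $c\to\infty$. So it vanishes for some $c$, and for this height $Q=0$.
\end{proof}

\begin{thebibliography}{CLTBT24}

\bibitem[Alb24]{ALB} B.~Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.

\bibitem[BG58]{BG} P.~T. Bateman and E.~Grosswald, \emph{On a theorem of Erd\H{o}s and Szekeres}, Illinois J. Math. \textbf{2} (1958), 88--98.

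\bibitem[BT95]{BT1} V.~V. Batyrev and Y.~Tschinkel, \emph{Rational points of bounded height on compactifications of anisotropic tori}, Int. Math. Res. Not. (1995), no.~12, 591--635.

\bibitem[BT98]{BT2} V.~V. Batyrev and Y.~Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem[Bon26]{BON} N.~Bongiorno, \emph{The multi-height distribution implies the Batyrev--Manin principle}, arXiv:2603.13938.

\bibitem[Bou11]{BOU} D.~Bourqui, \emph{Fonction z\^eta des hauteurs des vari\'et\'es toriques non d\'eploy\'ees}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~994.

\bibitem[Bre01]{BRE} R.~de la Bret\`eche, \emph{Compter des points d'une vari\'et\'e torique}, J. Number Theory \textbf{87} (2001), 315--331.

\bibitem[BS07]{BSD} R.~de la Bret\`eche and P.~Swinnerton-Dyer, \emph{Fonction z\^eta des hauteurs associ\'ee \`a une certaine surface cubique}, Bull. Soc. Math. France \textbf{135} (2007), 65--92.

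\bibitem[CLT01]{CLT} A.~Chambert-Loir and Y.~Tschinkel, \emph{Fonctions z\^eta des hauteurs des espaces fibr\'es}, in Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 71--115.

\bibitem[CLTBT24]{CLTBT} D.~Chow, D.~Loughran, R.~Takloo-Bighash and S.~Tanimoto, \emph{Campana points on wonderful compactifications}, arXiv preprint, 2024.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Lan94]{LAN} S.~Lang, \emph{Algebraic number theory}, 2nd ed., Grad. Texts in Math. \textbf{110}, Springer, 1994.

\bibitem[Liu26]{LIU} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Moe25a]{MOE1} B.~Moerman, \emph{Manin's conjecture for $\mathcal M$-points}, arXiv:2512.07654.

\bibitem[Moe25b]{MOE2} B.~Moerman, \emph{$\mathcal M$-points of bounded height on toric varieties}, arXiv:2512.16746.

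\bibitem[Ope26]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pey21]{PEY} E.~Peyre, \emph{Beyond heights: slopes and distribution of rational points}, in Arakelov geometry and Diophantine applications, Lecture Notes in Math. \textbf{2276}, Springer, 2021.

\bibitem[PS24]{PS} M.~Pieropan and D.~Schindler, \emph{Hyperbola method on toric varieties}, J. \'Ec. polytech. Math. \textbf{11} (2024), 107--157.

\bibitem[PSTVA21]{PSTVA} M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. \textbf{123} (2021), 57--101.

\bibitem[Rad59]{RAD} H.~Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem[SS24]{SS} A.~Shute and S.~Streeter, \emph{Semi-integral points of bounded height on toric varieties}, arXiv:2410.02039.

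\bibitem[TBTT26]{TTT} R.~Takloo-Bighash, S.~Tanimoto and Y.~Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\bibitem[Tit86]{TIT} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}
\end{document}
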